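\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\imag}{\mathrm{i}}
\newcommand{\dee}{{\rm d}}
\newcommand{\EM}{{\cal EM}}
\newcommand{\EC}{{\cal EC}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cU}{{\cal U}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\St}{St}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Global actions and frequencies of the geodesic flow on $n$-dimensional ellipsoids with equal semi-axes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
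Davison and Dullin found three global actions and a convex momentum polygon for the geodesic flow on the three dimensional ellipsoid with two pairs of equal semi-axes. We treat every ellipsoid other than a sphere, in every dimension. Global actions exist over the regular values if and only if no semi-axis other than the smallest and the largest has multiplicity exactly two, and in the remaining cases we compute the monodromy group. The Kolmogorov and iso-energetic non-degeneracy conditions hold on every regular torus, and the frequency map is injective on the universal cover of each chamber of regular values. When all multiplicities are at most two, the natural actions identify the image of the energy-momentum map with a convex polyhedral cone, and we determine all Hamiltonian circle actions that commute with the flow. Besides the rotations there is exactly one more generator. It is given by a single analytic formula, which answers a question of Davison and Dullin. For higher multiplicities the components of the regular fibres of the energy-Casimir map are products of a torus and Stiefel manifolds.
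\end{abstract}

\section{Introduction}

Ever since Jacobi \cite{jacobi} separated its variables, the geodesic flow on the ellipsoid has been a test case for the theory of integrable systems. For distinct semi-axes, smooth integrals and the solution in theta functions are known in every dimension from the work of Moser \cite{moser} and Kn\"orrer \cite{knorrer80}, and the Liouville foliation was described by Audin \cite{audin} and Zung \cite{zung}. Kn\"orrer \cite{knorrer85} proved Kolmogorov's non-degeneracy condition on almost every torus, and Gomes and Zelditch \cite{GZ} deduced iso-energetic non-degeneracy on an open dense set.

For equal semi-axes the global picture is known in dimension three. We label an ellipsoid by the multiplicities of its semi-axes, from the smallest to the largest. Davison, Dullin and Bolsinov \cite{BDD} found monodromy for the 121 ellipsoid. Davison and Dullin \cite{DD} analysed the other cases. For the 22 ellipsoid they proved that the momentum image of an energy surface is a convex polygon and that three global actions exist. Their third action is glued from four pieces, and they asked for a single smooth formula in standard elliptic integrals. In higher dimensions Jovanovi\'c \cite{jovanovic} proved integrability for arbitrary multiplicities.

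Three results on neighbouring systems are close to ours. Dullin and Han{\ss}mann \cite{DH} reduced the degenerate Neumann system in any dimension and proved a convexity theorem for it. Nguyen, Dawson and Dullin \cite{NDD} showed that the action image of the separable systems on the round $S^3$ is a fixed triangle. Dragovi\'c and Radnovi\'c \cite{DR} proved injectivity of the frequency map of the billiard inside an ellipsoid with distinct semi-axes.

In this paper we decide the existence of global actions for all dimensions and multiplicities. Section 2 fixes the notation. Section 3 treats multiplicities one and two, where the regular invariant tori are Lagrangian. We find the critical values and the regular fibres, and then prove the main result, theorem~\ref{thm:actions}: the monodromy group of each chamber is $\Z^r$, where $r$ is the number of double semi-axes other than the smallest and the largest, and explicit global actions exist when $r=0$. The convex polygon of \cite{DD} is generalised in theorem~\ref{thm:convex}.

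The second half of section 3 concerns the frequencies. We diagonalise the Hessian of the Hamiltonian with respect to the actions and find that it is non-degenerate on \emph{every} regular torus (theorem~\ref{thm:hess}). The frequencies are even global coordinates on the universal cover of each chamber (theorem~\ref{thm:freq}). These two theorems strengthen the results of \cite{knorrer85,GZ} also for distinct semi-axes. We use the first to find all actions that are smooth on the whole phase space, singular fibres included (theorem~\ref{thm:circle}). Section 4 gives the formula requested in \cite{DD}, and section 5 covers multiplicities three and higher. We do not classify the singular fibres, which was done for dimension three in \cite{BDD,DD}.

Two of our tools are borrowed. The description of a fibre by three polynomials goes back to Jacobi and Mumford \cite{mumford}. The idea of proving non-degeneracy by varying a normalised abelian integral comes from finite-gap theory, see Krichever \cite{krichever} and Bikbaev and Kuksin \cite{BK}.

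\section{Review of the geodesic flow on $n$-ellipsoids}

Let $0<\alpha_0<\dots<\alpha_\ell$ be the distinct squared semi-axes, with multiplicities $m_\sigma$, so that $\sum m_\sigma=n+1$. We assume $n\ge2$ and $\ell\ge1$. An index $\sigma$ is \emph{simple} if $m_\sigma=1$, \emph{double} if $m_\sigma=2$, and \emph{middle} if $0<\sigma<\ell$. The sets of simple and double indices are $\cS$ and $\cD$, and $d=|\cD|$.

Split position and momentum into blocks $x_\sigma,y_\sigma\in\R^{m_\sigma}$ and put
\[
a_\sigma=|x_\sigma|^2,\qquad b_\sigma=\langle x_\sigma,y_\sigma\rangle,\qquad c_\sigma=|y_\sigma|^2,\qquad J_\sigma^2=a_\sigma c_\sigma-b_\sigma^2 .
\]
For simple $\sigma$ we have $J_\sigma=0$. For double $\sigma$ we take $J_\sigma=\det(x_\sigma,y_\sigma)$, the signed angular momentum. The phase space is the cotangent bundle without its zero section,
\[
M=\Big\{(x,y):\ \sum a_\sigma/\alpha_\sigma=1,\ \ \sum b_\sigma/\alpha_\sigma=0,\ \ y\ne0\Big\}.
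\]
It is a connected analytic manifold with canonical one-form $\theta=\langle y,\dee x\rangle$. The Hamiltonian is $H=\frac12\sum c_\sigma$.

Following Moser \cite{moser} we introduce
\[
U(z)=1+\sum\frac{a_\sigma}{z-\alpha_\sigma},\qquad V(z)=\sum\frac{b_\sigma}{z-\alpha_\sigma},\qquad W(z)=\sum\frac{c_\sigma}{z-\alpha_\sigma}.
\]
The constraints say that $U(0)=V(0)=0$. The integrals are the coefficients in
\begin{equation}\label{eq:Phi}
\Phi(z)=UW-V^2=\sum_{\sigma=0}^\ell\left(\frac{F_\sigma}{z-\alpha_\sigma}+\frac{J_\sigma^2}{(z-\alpha_\sigma)^2}\right),
\end{equation}
where
\[
F_\sigma=c_\sigma+\sum_{\tau\ne\sigma}\frac{a_\sigma c_\tau+a_\tau c_\sigma-2b_\sigma b_\tau}{\alpha_\sigma-\alpha_\tau}.
\]
The $F_\sigma$ are invariant under $\prod O(m_\sigma)$, and they Poisson commute with each other \cite[section 5]{jovanovic}. The behaviour of $\Phi$ at infinity and at zero gives
\begin{equation}\label{eq:rel}
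\sum F_\sigma=2H,\qquad \sum F_\sigma/\alpha_\sigma=\sum J_\sigma^2/\alpha_\sigma^2 .
\end{equation}

\section{Geodesic flow for ellipsoids with $SO(2)^d$ symmetry}

Throughout this section all $m_\sigma\le2$, so that $n=\ell+d$. The case $d=0$ of distinct semi-axes is included.

\subsection{Liouville Integrability}

The energy-momentum map is
\[
\EM=\big(H,F_1,\dots,F_{\ell-1},(J_\sigma)_{\sigma\in\cD}\big):M\to(0,\infty)\times\R^{n-1}.
\]
It is proper and its components commute. Their independence will follow from theorem~\ref{thm:fol}.

A point $\xi=(h,f,j)$ of the target determines $f_0$ and $f_\ell$ by \eqref{eq:rel}, where $j_\sigma=0$ for $\sigma\in\cS$. It therefore determines $\Phi$. We write
\[
\Phi(z)=\frac{2hR(z)}{A(z)^2},\qquad A(z)=\prod_{\sigma=0}^\ell(z-\alpha_\sigma).
\]
Then $R$ is a monic polynomial of degree $2\ell+1$, and
\begin{equation}\label{eq:R}
R(0)=0,\qquad 2hR(\alpha_\sigma)=j_\sigma^2A'(\alpha_\sigma)^2\quad(0\le\sigma\le\ell).
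\end{equation}
Conversely, by partial fractions, each triple $(h,R,j)$ with these properties comes from exactly one $\xi$.

\begin{theorem}{\em Image.}\label{thm:image}
The point $\xi$ lies in $\cB=\EM(M)$ if and only if
\begin{equation}\label{eq:roots}
R(z)=z\prod_{i=1}^{2\ell}(z-e_i),\qquad \alpha_{k-1}\le e_{2k-1}\le e_{2k}\le\alpha_k\quad(1\le k\le\ell).
\end{equation}
At each point of the fibre over $\xi$ we have $AU=z\prod_{k=1}^\ell(z-\lambda_k)$, with $\lambda_k$ in the \emph{band} $E_k=[e_{2k-1},e_{2k}]$.
\end{theorem}

\begin{proof}
If all $a_\sigma>0$, then $U$ has a zero $\lambda_k$ in each interval $(\alpha_{k-1},\alpha_k)$, and $V(\lambda_k)$ is a non-zero linear function of the tangent vector $y$. Hence on a dense subset of $M$ we have $\Phi(\lambda_k)=-V(\lambda_k)^2<0$ for all $k$, while $R(\alpha_\sigma)\ge0$. Counted with multiplicity, $R$ then has a root in $[\alpha_0,\lambda_1)$, a root in $(\lambda_\ell,\alpha_\ell]$, and two roots $e_{2\sigma}\le\alpha_\sigma\le e_{2\sigma+1}$ in $(\lambda_\sigma,\lambda_{\sigma+1})$ for each middle $\sigma$. Together with $0$ these are all its roots. The weak inequalities extend to $M$ by continuity.

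For the converse suppose first that all bands have positive length. Choose $\lambda_k$ in the interior of $E_k$, and $\mu_k$ with $\mu_k^2=-2hR(\lambda_k)$. Define polynomials $u,v,w$ by
\begin{equation}\label{eq:uvw}
\begin{gathered}
u=z\prod(z-\lambda_k),\qquad w=(2hR+v^2)/u,\\
\deg v\le\ell,\qquad v(0)=0,\qquad v(\lambda_k)=\mu_k .
\end{gathered}
\end{equation}
Let $a_\sigma,b_\sigma,c_\sigma$ be the residues of $u/A$, $v/A$, $w/A$ at $\alpha_\sigma$. Then
\begin{equation}\label{eq:a}
a_\sigma=\frac{\alpha_\sigma\prod_k(\alpha_\sigma-\lambda_k)}{A'(\alpha_\sigma)}
\end{equation}
is positive, and $a_\sigma c_\sigma-b_\sigma^2=j_\sigma^2$ by \eqref{eq:R}. So
\begin{equation}\label{eq:section}
x_\sigma=\sqrt{a_\sigma}\,(1,0),\qquad y_\sigma=(b_\sigma,j_\sigma)/\sqrt{a_\sigma}
\end{equation}
is a point of $M$ over $\xi$, where the second components are omitted for simple $\sigma$.

A band of length zero can be enlarged slightly inside $[\alpha_{k-1},\alpha_k]$. Any $\alpha_\sigma$ that was a root remains one, and $j$ can be adjusted by \eqref{eq:R}. The general case follows because a proper map has closed image.
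\end{proof}

Let $\cB^\circ$ be the part of $\cB$ where all bands have positive length. With fixed $\lambda_k$ and with $\mu_k>0$, formula \eqref{eq:section} is an analytic section of $\EM$ near any point of $\cB^\circ$. In particular $\cB^\circ$ is open in $\R^n$. With $\lambda_k$ the midpoint of $E_k$ it is a continuous section over all of $\cB^\circ$.

The proof did not use $n\ge2$. The theorem also holds for $\ell=0$, where $R=z$ and \eqref{eq:R} forces $m_0=2$ and $j_0^2=2h\alpha_0$. We may therefore apply it to sub-ellipsoids.

\begin{corollary}\label{cor:sub}
If $\xi\in\cB$ and $\Phi$ has no pole at $\alpha_\sigma$, then $\Phi$ is attained at a point with $x_\sigma=y_\sigma=0$.
\end{corollary}

\begin{proof}
The polynomial $R/(z-\alpha_\sigma)^2$ satisfies \eqref{eq:R} and \eqref{eq:roots} for the sub-ellipsoid $x_\sigma=0$. For middle $\sigma$ the two remaining endpoints of $E_\sigma$ and $E_{\sigma+1}$ form one band. For $\sigma=0$ or $\ell$ a band of length zero disappears.
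\end{proof}

\subsection{The Liouville Foliation}

Let $\cR\subset\cB^\circ$ be the open set where $R$ has only simple roots. Its connected components are the \emph{chambers}. On $\cR$ each $\alpha_\sigma$ with $\sigma\in\cS$ is an endpoint of exactly one band, and this band is the same throughout a chamber. We call these endpoints \emph{fixed}. The other $2\ell-|\cS|=n-1$ endpoints are \emph{free}.

\begin{theorem}{\em Regular Values and Fibres.}\label{thm:fol}
The set of regular values of $\EM$ in $\cB$ is $\cR$, and there is a homeomorphism
\begin{equation}\label{eq:chambers}
\cR\cong(0,\infty)\times\R^{m_0-1}\times\R^{m_\ell-1}\times\prod_{0<\sigma<\ell}\big(\R^{m_\sigma}\setminus\{0\}\big).
\end{equation}
If $q$ bands have two fixed endpoints in a given chamber, then its preimage has $2^q$ components, each of them a $T^n$ bundle over the chamber.
\end{theorem}

\begin{proof}
We first show that $\cR$ consists of regular values. Over $\cR$ no pair $(x_\sigma,y_\sigma)$ vanishes, since otherwise $\alpha_\sigma$ would be a multiple root of $R$. So the group $\Gamma=\{\pm1\}^{\cS}\times SO(2)^{\cD}$ acts freely on $\EM^{-1}(\cR)$. In each block the invariants $(a_\sigma,b_\sigma,c_\sigma,J_\sigma)$ are, up to a linear change, the complex squaring map or the Hopf map together with the squared norm. They embed the quotient in the product of the smooth cones
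\[
a_\sigma c_\sigma-b_\sigma^2=J_\sigma^2,\qquad a_\sigma+c_\sigma>0 .
\]
Let $Y\to\cR$ be the smooth bundle whose fibre is the product of the circles
\[
O_k=\{(\lambda,\mu):\ \lambda\in E_k,\ \mu^2=-2hR(\lambda)\}.
\]
The bands are disjoint, so the $\lambda_k$ are simple roots of $AU$. Thus $\lambda_k$ and $\mu_k=(AV)(\lambda_k)$ define a smooth map $\EM^{-1}(\cR)/\Gamma\to Y$.

Formula \eqref{eq:uvw} gives a smooth inverse, provided that the residues lie in the cones. They satisfy $a_\sigma>0$ and $c_\sigma\ge0$ when all $\lambda_k$ are interior to their bands, so $a_\sigma,c_\sigma\ge0$ on $Y$ by continuity. If $a_\sigma=c_\sigma=0$, then $b_\sigma=0$, and $\alpha_\sigma$ is a multiple root of $uw-v^2=2hR$, which is excluded. Hence $\EM^{-1}(\cR)$ is a principal $\Gamma$ bundle over $Y$, and $\EM$ is a submersion there.

Now let $\xi\in\cB$ and let $e$ be a multiple root of $R$. If $e$ is none of the $\alpha_\sigma$, it is exactly double. Adding $\varepsilon z/A$ to $\Phi$, with the appropriate sign of $\varepsilon$, splits it into two non-real roots. So $\xi$ is a boundary point of $\cB$, hence a critical value. If $e=\alpha_\sigma$, then by corollary~\ref{cor:sub} the fibre contains a point with $x_\sigma=y_\sigma=0$. There $\dee F_\sigma=0$, because $F_\sigma$ is quadratic in $(x_\sigma,y_\sigma)$. For middle $\sigma$ the function $F_\sigma$ is a component of $\EM$. For $\sigma=0$ or $\ell$ it is by \eqref{eq:rel} a polynomial in the components with a non-zero constant derivative with respect to $H$. In both cases the point is critical.

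To prove \eqref{eq:chambers}, describe a band of positive length by
\[
r_k^-=\frac{e_{2k-1}-\alpha_{k-1}}{e_{2k}-e_{2k-1}},\qquad r_k^+=\frac{\alpha_k-e_{2k}}{e_{2k}-e_{2k-1}}.
\]
These parameters range over $[0,\infty)^2$. Assign the pair $(r_\sigma^+,r_{\sigma+1}^-)$ to a middle index $\sigma$. By \eqref{eq:R}, $j_\sigma=0$ exactly on the boundary of this quadrant. For simple $\sigma$ the pair is therefore confined to the boundary, which is a line $X_\sigma\cong\R$. For double $\sigma$ the two signs of $j_\sigma$ give two quadrants glued along their boundaries, which is a plane $X_\sigma\cong\R^2$. In the same way $r_1^-$ and $r_\ell^+$ give $X_0\cong\R^{m_0-1}$ and $X_\ell\cong\R^{m_\ell-1}$. Together with $h$ this identifies $\cB^\circ$ with $(0,\infty)\times\prod X_\sigma$. Two bands touch exactly when the coordinate in some middle $X_\sigma$ is the origin.

It remains to count the tori. The quotient of a regular fibre by $SO(2)^{\cD}$ is a covering of $\prod O_k$ with group $\{\pm1\}^{\cS}$. Go once round $O_k$, keeping the other $\lambda$'s inside their bands. For $\sigma\in\cS$, formula \eqref{eq:a} shows that $a_\sigma=x_\sigma^2$ vanishes on this loop only if $\alpha_\sigma$ is an endpoint of $E_k$. In that case it vanishes once, to second order in $\mu_k$, and $x_\sigma$ changes sign. So the holonomy of $O_k$ is the product of the reflections belonging to the fixed endpoints of $E_k$. These products have disjoint supports and $|\cS|-q$ of them are non-trivial. The fibre thus has $2^q$ components, which are tori by the Liouville--Arnold theorem. The reflections of the section \eqref{eq:section} meet all of them, so loops in the chamber do not permute them.
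\end{proof}

With $s$ simple middle indices and $r$ double middle indices there are $2^s$ chambers, each homotopy equivalent to $T^r$. For 112 and 211 we recover the two chambers of \cite{DD}, with one and two tori.

\subsection{Actions}

An \emph{action} is a function $\frac1{2\pi}\oint\theta$, taken over a continuous family of cycles on the regular tori. The reflections preserve $\theta$ and permute the tori of a fibre transitively. The actions therefore form a local system of lattices of analytic functions on $\cR$. The flow has \emph{global actions} if there are $n$ functions on $\cR$ that are a basis of this lattice near every point. The obstruction is the monodromy of the local system \cite{duistermaat}.

The \emph{natural actions} are
\begin{equation}\label{eq:I}
I_k=\frac1{2\pi}\int_{E_k}\sqrt{-\Phi}\,\dee z=\frac1{2\pi}\int_{\alpha_{k-1}}^{\alpha_k}\sqrt{\max(0,-\Phi)}\,\dee z .
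\end{equation}
They are continuous on $\cB$ by dominated convergence, since $-\Phi\le\sum|f_\sigma|/|z-\alpha_\sigma|$. Let $\cR^*$ be the dense part of $\cR$ where $j_\sigma\ne0$ for all $\sigma\in\cD$. Put $\kappa_k=2$ if $E_k$ has a fixed endpoint, and $\kappa_k=1$ otherwise.

\begin{lemma}\label{lem:basis}
On $\cR^*$ the functions $\kappa_kI_k$, $1\le k\le\ell$, and $J_\sigma$, $\sigma\in\cD$, are a basis of actions.
\end{lemma}

\begin{proof}
Over $\cR^*$ the polar angle $\phi_\sigma$ of $x_\sigma$ is defined for $\sigma\in\cD$. By the holonomy computed above, a basis of cycles consists of the $\phi_\sigma$ circles and the lifts of $\kappa_kO_k$ at constant angles. Where all $a_\sigma>0$, formula \eqref{eq:a} gives
\[
\theta=\sum_\sigma\frac{b_\sigma\,\dee a_\sigma}{2a_\sigma}+\sum_{\sigma\in\cD}J_\sigma\dee\phi_\sigma
=\frac12\sum_kV(\lambda_k)\,\dee\lambda_k+\sum_{\sigma\in\cD}J_\sigma\dee\phi_\sigma .
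\]
The cycles can be chosen so that this holds at all but finitely many of their points. Finally $V(\lambda_k)^2=-\Phi(\lambda_k)$.
\end{proof}

For $\xi\in\cB$ define, with principal square roots,
\[
\sqrt R=\sqrt z\prod\sqrt{z-e_i},\qquad \rho=\sqrt{2h}\,\sqrt R/A .
\]
The function $\sqrt R$ is holomorphic outside $(-\infty,0]$ and the bands, and $\rho^2=\Phi$.

\begin{lemma}\label{lem:contour}
Let $\gamma$ be a positively oriented simple closed curve in $\re z>0$ that avoids the $\alpha_\sigma$ and the bands of $\xi_0\in\cB$. For $\xi\in\cB$ near $\xi_0$,
\[
\frac1{2\pi\imag}\oint_\gamma\rho\,\dee z=2\sum_{E_k\text{ inside }\gamma}I_k+\sum_{\alpha_\sigma\text{ inside }\gamma}|j_\sigma|,
\]
and this function extends analytically to a neighbourhood of $\xi_0$ in $\R^n$.
\end{lemma}

\begin{proof}
If $j_\sigma\ne0$, then $\alpha_\sigma$ lies in no band, and both $\sqrt R$ and $A'$ have the sign $(-1)^{\ell-\sigma}$ there. So $\rho$ has a simple pole with residue $|j_\sigma|$. If $j_\sigma=0$, then $\rho=O(|z-\alpha_\sigma|^{-1/2})$. On a band $\rho(z\pm\imag0)=\mp\imag\sqrt{-\Phi(z)}$. Shrinking $\gamma$ gives the formula. The integral is analytic in $\xi$ because $\Phi$ has no zeros or poles on $\gamma$.
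\end{proof}

\begin{theorem}{\em Global Actions and Monodromy.}\label{thm:actions}
Let $r$ be the number of double middle indices. For each such $\sigma$, continuation round the origin of $X_\sigma$ in a suitable direction acts by
\begin{equation}\label{eq:mono}
I_\sigma\mapsto I_\sigma-J_\sigma,\qquad I_{\sigma+1}\mapsto I_{\sigma+1}+J_\sigma,
\end{equation}
and fixes the other $I_k$ and all $J_\tau$. The monodromy group of every chamber is isomorphic to $\Z^r$. Global actions exist if and only if $r=0$, and then they are
\begin{equation}\label{eq:global}
J_\sigma\ \ (\sigma\in\cD),\qquad \kappa_k\big(I_k+\max(0,-J_{k-1})+\max(0,-J_k)\big)\ \ (1\le k\le\ell).
\end{equation}
\end{theorem}

\begin{proof}
Start in $\cR^*$ with $j_\sigma>0$ and vary only the coordinate in $X_\sigma$. The loop first crosses the wall $e_{2\sigma}=\alpha_\sigma$. By lemma~\ref{lem:contour}, the function $2I_\sigma+|J_\sigma|$ and all $I_k$ with $k\ne\sigma$ are analytic there. So the continuation of $I_\sigma$ to $j_\sigma<0$ is
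\[
I_\sigma+\tfrac12|J_\sigma|-\tfrac12J_\sigma=I_\sigma-J_\sigma .
\]
The loop returns through the wall $e_{2\sigma+1}=\alpha_\sigma$. There $2I_{\sigma+1}+|J_\sigma|$ and all $I_k$ with $k\ne\sigma+1$ are analytic. So the continuation of $I_{\sigma+1}$ to $j_\sigma>0$ is $I_{\sigma+1}+J_\sigma$. This proves \eqref{eq:mono}.

By \eqref{eq:chambers} these loops are a basis of the fundamental group $\Z^r$ of the chamber. Since the $J_\sigma$ are independent, no non-trivial product of the maps \eqref{eq:mono} is the identity. In particular there are no global actions if $r>0$.

If $r=0$, only $0$ and $\ell$ can be double. Where $j_0=0$ the point $\alpha_0$ is an endpoint of $E_1$, and where $j_\ell=0$ the point $\alpha_\ell$ is an endpoint of $E_\ell$. Lemma~\ref{lem:contour} then shows that $2I_k+|J_{k-1}|+|J_k|$ is analytic on $\cR$, and hence so are the functions \eqref{eq:global}. By lemma~\ref{lem:basis} they are a basis of actions on $\cR^*$, and by analytic continuation on $\cR$.
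\end{proof}

For $n=3$ the only case with $r>0$ is 121. There $\kappa_1=\kappa_2=2$, so the basis is shifted by $\mp2J_1$, in agreement with the doubly pinched torus of \cite{BDD}. The 22 ellipsoid is the first member of the family $21\cdots12$, all of which have global actions. The five dimensional 222 ellipsoid does not.

\begin{theorem}{\em Convexity.}\label{thm:convex}
The map $(I,J)$ is a homeomorphism from $\cB$ onto $C\setminus\{0\}$, where $C$ is the convex polyhedral cone $[0,\infty)^\ell\times\R^d$. The image of the energy surface $H=h$ under $(J_\sigma)_{\sigma\in\cD}$ is the cross-polytope
\[
\sum_{\sigma\in\cD}|j_\sigma|/\sqrt{\alpha_\sigma}\le\sqrt{2h}.
\]
\end{theorem}

\begin{proof}
We prove injectivity by induction on $\ell$, allowing all $n$. For $\ell=0$ the value $j_0$ determines $h$. Let $\xi$ and $\tilde\xi$ have the same $(I,j)$. If $\Phi$ and $\tilde\Phi$ are both regular at some $\alpha_\sigma$, then both belong to the sub-ellipsoid $x_\sigma=0$ by corollary~\ref{cor:sub}. By \eqref{eq:I} they have the same natural actions there, so they are equal by induction.

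Suppose that there is no such $\sigma$. The difference $\tilde\Phi-\Phi$ has at most simple poles and vanishes at $0$ and $\infty$. Thus it equals $zg(z)/A(z)$ with $\deg g\le\ell-1$. If $g\ne0$, one of the $\ell$ intervals $(\alpha_{k-1},\alpha_k)$ contains no zero of $g$, and we may assume that $\Phi<\tilde\Phi$ on it. Then $I_k=\tilde I_k$ forces $0\le\Phi<\tilde\Phi$ on this interval. So $\tilde E_k$ is a single endpoint $\alpha_\sigma$ of the interval, and $\tilde\Phi$ is regular there. By the last inequality $\Phi$ is regular there too, a contradiction. Hence $g=0$ and $\xi=\tilde\xi$.

The value $(I,j)=0$ is not attained, for then $R$ would have at most $\ell$ distinct positive roots and yet vanish at all $\ell+1$ points $\alpha_\sigma$. The map is continuous and homogeneous of degree one in $y$, and $\cB\cap\{h=1\}$ is compact. It is therefore proper, and so a homeomorphism onto a closed subset of $C\setminus\{0\}$. The preimage of the interior of $C$ is the non-empty open set $\cB^\circ$. By invariance of domain its image is open, as well as closed, in the interior of $C$. So the image of $\cB$ contains that interior and hence is $C\setminus\{0\}$.

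The inequality for the momenta follows from $|J_\sigma|\le|x_\sigma||y_\sigma|$ and the Cauchy--Schwarz inequality. Conversely let $t=\sum|j_\sigma|/\sqrt{\alpha_\sigma}\le\sqrt{2h}$. If $t>0$, take $x_\sigma\perp y_\sigma$, suitably oriented, with $a_\sigma=\sqrt{\alpha_\sigma}|j_\sigma|/t$ and $c_\sigma=t|j_\sigma|/\sqrt{\alpha_\sigma}$. If $t=0$, take any $x$ and $y=0$. This gives momentum $j$ and energy $t^2/2$. Since $d<n$, there is a non-zero tangent vector orthogonal to all rotation fields. Adding a multiple of it to $y$ raises the energy to $h$ and leaves $j$ unchanged.
\end{proof}

\subsection{Frequencies}

For $\xi\in\cR$ let $N$ be the monic polynomial of degree $\ell$ with
\[
\int_{E_k}\frac{N(z)\,\dee z}{z\sqrt{|R(z)|}}=0\qquad(1\le k\le\ell).
\]
A real polynomial satisfying these conditions has a zero inside each band. Hence the homogeneous linear system for the lower coefficients has only the trivial solution. So $N$ exists, is unique and analytic in $\xi$, and has exactly one zero inside each band. The abelian integral
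\[
p(z)=\frac12\int_z^{+\infty}\frac{N(t)\,\dee t}{t\sqrt{R(t)}}
\]
is single valued outside $(-\infty,0]$ and the bands.

\begin{lemma}\label{lem:p}
\emph{(a)} The function $\sqrt z\,p(z)$ extends holomorphically across $(-\infty,0]$ and $\infty$. It is real on $(-\infty,0]$ and equals $1$ at $\infty$.

\emph{(b)} On the positive axis outside the bands, $p$ is real and strictly decreasing. On $E_k$ the real part of $p(z+\imag0)$ is a constant $p_k$, and the imaginary part is negative in the interior and zero at the endpoints. In particular $p_1>\dots>p_\ell>0$.

\emph{(c)} The function $p-p_k$ changes sign across $E_k$. Near an endpoint $e$ it is $(z-e)^{1/2}$ times a holomorphic function.
\end{lemma}

\begin{proof}
Near $(-\infty,0]$ and $\infty$, the derivative $p'$ is $z^{-3/2}$ times a holomorphic function. Termwise integration proves (a) at $\infty$. It follows that the two boundary values of $p$ on the negative axis are opposite. So the expansion at $0$ has no constant term, and (a) holds.

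On the positive axis outside the bands, $N$ and $\sqrt R$ have the same sign. On $E_k$ we have $p'(z+\imag0)=-\imag|p'|$ to the left of the zero of $N$ and $+\imag|p'|$ to the right, and the integral over $E_k$ vanishes. This gives (b). Part (c) follows from $p(\bar z)=\overline{p(z)}$ and termwise integration at $e$.
\end{proof}

Put $L=\sqrt{2H}$. The Hessian of $H$ with respect to a basis of actions is an analytic quadratic form on $\cR$ that does not depend on the basis.

\begin{theorem}{\em Non-degeneracy.}\label{thm:hess}
On $\cR^*$ we have
\begin{equation}\label{eq:dL}
\dee L=2\sum_{k=1}^\ell p_k\,\dee I_k+\sum_{\sigma\in\cD}p(\alpha_\sigma)\,\dee|J_\sigma|,
\end{equation}
\begin{equation}\label{eq:hess}
\Hess H=(\dee L)^2+\frac H2\sum_{e_i\ \mathrm{free}}\frac{N(e_i)}{e_iA(e_i)}\,(\dee e_i)^2 .
\end{equation}
At every point of $\cR$, both $\Hess H$ and its restriction to $\ker\dee H$ are non-degenerate. The number of negative squares is the number of bands whose right endpoint is free.
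\end{theorem}

\begin{proof}
Work locally in $\cR^*$. Let $\delta$ be the derivative, at fixed $z$, along a vector field that is constant in the coordinates $(I,J)$. By lemma~\ref{lem:p}(a), the products $p\,\delta\rho$ and $\delta p\,\delta\rho$ are holomorphic across $(-\infty,0]$. Their only singularities are the bands and simple poles at the $\alpha_\sigma$ with $\sigma\in\cD$. At infinity
\[
p\,\delta\rho=\delta L/z+O(z^{-2}),\qquad \delta p\,\delta\rho=O(z^{-2}).
\]
We integrate both products over a large circle and shrink it onto the singularities.

At a free endpoint $e$ the function $\rho$ is $(z-e)^{1/2}$ times a holomorphic function. At a fixed endpoint it is $(z-e)^{-1/2}$ times a holomorphic function, and $\delta e=0$. In both cases $\delta\rho=O(|z-e|^{-1/2})$. Also $\delta\rho$ changes sign across $E_k$. By lemma~\ref{lem:p}(c), the product $(p-p_k)\delta\rho$ is therefore holomorphic in a neighbourhood of $E_k$. So by lemma~\ref{lem:contour} this band contributes $2p_k\,\delta I_k$ to $\frac1{2\pi\imag}\oint p\,\delta\rho\,\dee z$. The pole $\alpha_\sigma$ contributes $p(\alpha_\sigma)\,\delta|j_\sigma|$. This proves \eqref{eq:dL}.

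Likewise $\delta(p-p_k)\,\delta\rho$ is single valued near $E_k$ and regular at fixed endpoints. At a free endpoint $e$ write $p-p_k\sim\beta(z-e)^{1/2}$ and $\rho\sim\beta'(z-e)^{1/2}$. The product has at most a simple pole there, with residue $\beta\beta'(\delta e)^2/4$. The identity $\rho p'=-LN/(2zA)$ gives $\beta\beta'=-LN(e)/(eA(e))$. The second contour integral thus reads
\[
0=2\sum_k\delta p_k\,\delta I_k+\sum_{\sigma\in\cD}\delta p(\alpha_\sigma)\,\delta|j_\sigma|-\frac L4\sum_{e_i\ \mathrm{free}}\frac{N(e_i)}{e_iA(e_i)}(\delta e_i)^2 .
\]
By \eqref{eq:dL} the first two sums add up to $\delta^2L$. Since $\delta^2H=(\delta L)^2+L\,\delta^2L$, we obtain \eqref{eq:hess}.

On $(\alpha_{k-1},\alpha_k)$ the sign of $A$ is $(-1)^{\ell-k+1}$. The polynomial $N$ has this sign at $e_{2k-1}$ and the opposite sign at $e_{2k}$. So left endpoints have positive coefficients in \eqref{eq:hess}, and right endpoints have negative ones.

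Now let $\xi_0$ be any point of $\cR$. To each free endpoint assign the function $t_i=e_i$, unless $e_i=\alpha_\sigma$ at $\xi_0$ for some $\sigma\in\cD$. In that case take $t_i=j_\sigma$. Then \eqref{eq:R} gives $e_i-\alpha_\sigma=g\,j_\sigma^2$ near $\xi_0$, with $g$ analytic and non-zero. Hence
\[
\frac{(\dee e_i)^2}{e_i-\alpha_\sigma}=\frac{(2g\,\dee j_\sigma+j_\sigma\dee g)^2}{g}\longrightarrow4g\,(\dee j_\sigma)^2\qquad(\xi\to\xi_0).
\]
By continuity $\Hess H=(\dee L)^2+\sum\varepsilon_i(\dee t_i)^2$ at $\xi_0$, with non-zero $\varepsilon_i$ of the signs found above.

A tangent vector annihilated by $\dee L$ and all $\dee t_i$ is annihilated by all $\dee e_i$. It therefore fixes $\Phi$ to first order, and with it $f$ and every non-zero $j_\sigma$. The vanishing $j_\sigma$, $\sigma\in\cD$, are among the $t_i$, so the vector is zero. Thus $\dee L$ and the $n-1$ forms $\dee t_i$ are a basis, and the remaining claims follow.
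\end{proof}

For example, with distinct semi-axes $\Hess H$ is positive definite in exactly one of the $2^{n-1}$ chambers. The next lemma turns the local result into a global one.

\begin{lemma}\label{lem:unique}
Let $\xi,\tilde\xi\in\cR$ and $c>0$. If $p_k=c\tilde p_k$ for $1\le k\le\ell$ and $p(\alpha_\sigma)=c\tilde p(\alpha_\sigma)$ for $0\le\sigma\le\ell$, then $R=\tilde R$.
\end{lemma}

\begin{proof}
Consider $\psi=p-c\tilde p$ in the upper half plane, and the boundary values of $\im(\psi^2)=2\re\psi\,\im\psi$. By lemma~\ref{lem:p} they vanish on the negative axis, at positive points outside all bands of $\xi$ and $\tilde\xi$, and on $E_k\cap\tilde E_k$.

Let $z$ be an interior point of $E_k$ outside $\tilde E_k$. Then $\im\psi<0$ and $\re\psi=c(\tilde p_k-\tilde p(z))$. So $\im(\psi^2)$ is positive if $z$ is to the left of $\tilde E_k$, and negative if it is to the right. The same holds with the two bands exchanged.

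Choose $\zeta_k\in(\alpha_{k-1},\alpha_k)$ in $E_k\cap\tilde E_k$, or between the two bands if they are disjoint, and put
\[
\chi(z)=\prod_{k=1}^\ell(z-\zeta_k)\Big/A(z).
\]
On $(\alpha_{k-1},\alpha_k)$ this function has the sign of $\zeta_k-z$. Hence $\chi\im(\psi^2)\ge0$ on the real axis, and it is positive at all but finitely many points of the symmetric difference of $E_k$ and $\tilde E_k$.

The function $\chi\psi^2$ is $O(z^{-2})$ at infinity. It is bounded near each $\alpha_\sigma$, because $\psi(\alpha_\sigma)=0$ and so $\psi=O(|z-\alpha_\sigma|^{1/2})$. At $0$ it has at most a simple pole, with residue $\chi(0)\psi_0^2$, where $\psi_0=\lim_{z\to0}\sqrt z\,\psi(z)$ is real and $\chi(0)<0$. Cauchy's theorem on a large half disc indented at $0$ gives
\[
\int_\R\chi\im(\psi^2)\,\dee z=\pi\chi(0)\psi_0^2\le0 .
\]
So the symmetric differences have measure zero, and $E_k=\tilde E_k$ for all $k$.
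\end{proof}

\begin{theorem}{\em Frequency Map.}\label{thm:freq}
The frequency map of $H$ is a diffeomorphism from the universal cover of each chamber onto an open cone in $\R^n$. If $r=0$, a point of a chamber is thus determined by its energy and its frequency ratios.
\end{theorem}

\begin{proof}
By theorem~\ref{thm:hess} the map is a local diffeomorphism, and it is homogeneous. It remains to prove injectivity.

Continue the $I_k$ to analytic functions $\hat I_k$ on the cover, starting from one lift of the region where $j_\sigma>0$ for all $\sigma\in\cD$. Over $\cR^*$ the difference $\hat I_k-I_k$ is locally an integer combination of the $J_\sigma$. So \eqref{eq:dL} takes the form
\[
\dee L=2\sum p_k\,\dee\hat I_k+\sum_{\sigma\in\cD}\Omega_\sigma\,\dee J_\sigma,
\]
and the frequencies are $2Lp_k/\kappa_k$ and $L\Omega_\sigma$.

Let $\sigma$ be a double middle index. The cover of $X_\sigma\setminus\{0\}$ is a chain of quadrants $Q_\nu$, $\nu\in\Z$. Put $\Delta=p_\sigma-p_{\sigma+1}>0$. The wall crossings in the proof of theorem~\ref{thm:actions} give
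\[
\Omega_\sigma=p(\alpha_\sigma)+2\nu\Delta\ \text{ on }Q_{2\nu},\qquad
\Omega_\sigma=2p_\sigma-p(\alpha_\sigma)+2\nu\Delta\ \text{ on }Q_{2\nu+1}.
\]
By lemma~\ref{lem:p}(b) we have $p_{\sigma+1}\le p(\alpha_\sigma)\le p_\sigma$, with equality exactly on the respective walls. So $(\Omega_\sigma-p_{\sigma+1})/\Delta$ lies in $[\nu,\nu+1]$ exactly on $Q_\nu$. If $0$ or $\ell$ is double, the same computation gives
\[
\Omega_0-p_1=\sign(j_0)\,(p(\alpha_0)-p_1),\qquad \Omega_\ell-p_\ell=\sign(j_\ell)\,(p(\alpha_\ell)-p_\ell),
\]
where $p(\alpha_0)>p_1$ if $j_0\ne0$ and $p(\alpha_\ell)<p_\ell$ if $j_\ell\ne0$. For simple $\sigma$ the value $p(\alpha_\sigma)$ equals a $p_k$ that is specified by the chamber.

The frequencies therefore determine the quadrants, the signs of the $j_\sigma$, and all the numbers $Lp_k$ and $Lp(\alpha_\sigma)$. By lemma~\ref{lem:unique} they determine $R$, hence $p$, and hence $L$. These data fix the point of the cover.
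\end{proof}

\subsection{Circle Actions}

The actions of theorem~\ref{thm:actions} live on the regular part of phase space. We now ask which actions are smooth on all of $M$.

\begin{theorem}{\em Circle Actions.}\label{thm:circle}
The function
\begin{equation}\label{eq:K}
K=2\sum_{k=1}^\ell I_k+\sum_{\sigma\in\cD}|J_\sigma|=\frac1\pi\int_0^\infty\Big(\sqrt{2H/t}-\sqrt{-\Phi(-t)}\Big)\dee t
\end{equation}
is analytic on $M$ and has a $2\pi$-periodic flow. Every smooth function on $M$ that commutes with $H$ and has a $2\pi$-periodic flow is a linear combination of $1$, $K$ and the $J_\sigma$. Hence the largest torus acting effectively on $M$ by Hamiltonian symmetries of $H$ has dimension $d+1$. This equals $n$ if and only if $\ell=1$.
\end{theorem}

\begin{proof}
Apply lemma~\ref{lem:contour} to a curve $\gamma$ round $[\alpha_0,\alpha_\ell]$. This shows that $K$ is analytic. The integral over $\gamma$ is unchanged if $\rho$ is replaced by $\rho-\sqrt{2h/z}$. The new integrand is $O(|z|^{-3/2})$ at infinity, and at $-t\pm\imag0$ it equals $\mp\imag(\sqrt{-\Phi(-t)}-\sqrt{2h/t})$. Moving the contour onto the negative axis gives \eqref{eq:K}.

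The set $\EM^{-1}(\cR^*)$ is dense in $M$, being the complement of the zero set of a non-zero analytic function. By lemma~\ref{lem:basis} the time $2\pi$ map of $K$ is the identity there, and so it is the identity on $M$.

Let $\Psi$ commute with $H$ and have a $2\pi$-periodic flow. By theorem~\ref{thm:hess} the non-resonant tori are dense, so $\Psi$ is constant on every regular torus. Let $\cU$ be one of the finitely many components of $\EM^{-1}(\cR^*)$. Periodicity and lemma~\ref{lem:basis} give
\[
\Psi=\sum n_kI_k+\sum n'_\sigma J_\sigma+\mathrm{const}\qquad\text{on }\cU,
\]
with integer coefficients. We claim that $n_\sigma=n_{\sigma+1}$ for every middle $\sigma$.

For double $\sigma$ this follows from \eqref{eq:mono}. Indeed, by theorem~\ref{thm:fol}, the restriction of $\Psi$ to the torus bundle containing $\cU$ descends to a single valued function on the chamber.

For simple $\sigma$ take a point of $\EM(\cU)$ and move its $X_\sigma$ coordinate to the origin. This gives $\xi_0\in\cB^\circ$ at which $\alpha_\sigma$ is a double root of $R$. Define $\xi_t$ by $\Phi_t=\Phi_0+tz/A$ with $j$ fixed; $h$ is fixed too, since $\ell\ge2$. One of the two roots stays at $\alpha_\sigma$, and the other moves to a side determined by the sign of $t$. So $\xi_t\in\EM(\cU)$ for small $t$ of one sign. A reflection of the analytic section \eqref{eq:section} lifts the path to a path that is analytic at $t=0$ and lies in $\cU$ for these $t$. Along it $\dee\Psi/\dee t$ is bounded. By lemma~\ref{lem:contour} the sum $I_\sigma+I_{\sigma+1}$ and the other $I_k$ are analytic at $t=0$. On the other hand
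\[
\Big|\frac{\dee I_\sigma}{\dee t}\Big|=\frac1{4\pi}\int_{E_\sigma}\frac{z\,\dee z}{\sqrt{-2hR_t(z)}}\longrightarrow\infty\qquad(t\to0)
\]
by Fatou's lemma, because $R_0$ has a double root at an endpoint of $E_\sigma$. This proves the claim.

Thus on each $\cU$ the function $\Psi$ agrees with a combination $\Psi_{\cU}$ of $1$, $K$ and the $J_\sigma$. Consider the finitely many closed sets on which $\Psi-\Psi_{\cU}$ vanishes to infinite order. They cover $M$. If two of them meet, the two analytic functions $\Psi_{\cU}$ coincide, and so do the two sets. Since $M$ is connected, one of the sets is all of $M$.

Finally, $K$ and the $J_\sigma$ are independent by lemma~\ref{lem:basis}, and $n=\ell+d$.
\end{proof}

So among the ellipsoids of this section only 12, 21 and 22 have $n$ actions that are smooth on all of $M$. For odd $n>3$, the absence of a homogeneous $T^n$ action also follows from the topological theorem of Lee and Tolman \cite{LT}.

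\section{Ellipsoid with 22 symmetry}

Here $\ell=1$ and $m_0=m_1=2$. By \eqref{eq:R} the endpoints $e_1,e_2$ of the only band are the roots of
\[
\frac{j_0^2}{\alpha_0}(z-\alpha_1)^2+\frac{j_1^2}{\alpha_1}(z-\alpha_0)^2+\Big(2h-\frac{j_0^2}{\alpha_0}-\frac{j_1^2}{\alpha_1}\Big)(z-\alpha_0)(z-\alpha_1).
\]
Put $\eta(t)=\sqrt{t(t+e_1)(t+e_2)}$. We use the complete elliptic integrals in Carlson's symmetric form \cite{carlson}, suppressing the arguments $(0,e_1,e_2)$:
\begin{gather*}
R_F=\frac12\int_0^\infty\frac{\dee t}{\eta},\qquad R_J(\alpha)=\frac32\int_0^\infty\frac{\dee t}{(t+\alpha)\eta},\\
R_G=\frac12\int_0^{\pi/2}\sqrt{e_1\sin^2\phi+e_2\cos^2\phi}\,\dee\phi .
\end{gather*}

\begin{theorem}{\em Smooth Action Integral.}
The functions $J_0$, $J_1$ and $\frac12(K-J_0-J_1)$ are global actions of the 22 ellipsoid, analytic on all of $M$, where
\begin{multline*}
K=\frac{\sqrt{2h}}{\pi}\Big(4R_G+2(\alpha_0+\alpha_1-e_1-e_2)R_F\\
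+\frac{\alpha_1-\alpha_0}{3h}\big(j_0^2R_J(\alpha_0)-j_1^2R_J(\alpha_1)\big)\Big).
\end{multline*}
Each term is analytic in $(h,j_0,j_1)$ on the closed momentum polygon. Over the interior of the polygon the energy surface in action space has strictly negative Gaussian curvature.
\end{theorem}

\begin{proof}
The three functions are those of \eqref{eq:global}, and they are analytic by theorem~\ref{thm:circle}. Partial fractions and \eqref{eq:R} give
\[
\sqrt{\frac{-\Phi(-t)}{2h}}=\frac1\eta\left(t+e_1+e_2-\alpha_0-\alpha_1-\frac{\alpha_1-\alpha_0}{2h}\Big(\frac{j_0^2}{t+\alpha_0}-\frac{j_1^2}{t+\alpha_1}\Big)\right).
\]
We insert this into \eqref{eq:K}. It remains to see that $\int_0^\infty(t^{-1/2}-t/\eta)\,\dee t=4R_G$. This follows from the substitution $t=e_2\cot^2\phi$ and the identity
\[
\frac{\cot^2\phi}{D}=-\frac{\dee}{\dee\phi}(D\cot\phi)-D,\qquad D=\sqrt{1-(1-e_1/e_2)\sin^2\phi}.
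\]
The elliptic integrals are symmetric and analytic in $e_1,e_2>0$. Hence they are analytic in $e_1+e_2$ and $e_1e_2$, which are polynomials in $j_0^2/h$ and $j_1^2/h$. Both endpoints of the band are free, so by theorem~\ref{thm:hess} the restriction of $\Hess H$ to $\ker\dee H$ has signature $(1,1)$.
\end{proof}

\section{Ellipsoids with $SO(m)$ symmetry, $m\ge3$}

Finally let the multiplicities be arbitrary, and put $\cT=\{\sigma:m_\sigma\ge3\}$. For $\cT\ne\emptyset$ the flow is non-commutatively integrable \cite{jovanovic}, and as in \cite{DD} we use the energy-Casimir map
\[
\EC=\big(H,F_1,\dots,F_{\ell-1},(J_\sigma)_{\sigma\in\cD},(J_\sigma^2)_{\sigma\in\cT}\big).
\]
Let $M'\subset M$ be the phase space of a sub-ellipsoid with multiplicities $\min(m_\sigma,2)$. It is invariant under the flow, and section 3 applies to it. Every point of $M$ can be rotated into $M'$ by $\prod_{\sigma\in\cT}SO(m_\sigma)$, in such a way that $J_\sigma\ge0$ for $\sigma\in\cT$. The image of $\EC$ is thereby identified with the part of $\EM(M')$ where these $j_\sigma$ are non-negative. The invariant tori of $M$ are the rotated Liouville tori of $M'$, and the integrals $\frac1{2\pi}\oint\theta$ over their cycles are the generalised actions of Nekhoroshev \cite{neh}. We write $\St(m)$ for the Stiefel manifold of orthonormal pairs in $\R^m$.

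\begin{theorem}{\em Arbitrary Multiplicities.}
A value in the image of $\EC$ is regular if and only if $R$ has only simple roots and $j_\sigma\ne0$ for all $\sigma\in\cT$. With $q$ as in theorem~\ref{thm:fol}, its fibre then consists of $2^q$ copies of
\[
T^{\ell+d}\times\prod_{\sigma\in\cT}\St(m_\sigma).
\]
The monodromy group of each chamber is $\Z^r$, where $r$ is the number of middle indices with $m_\sigma=2$. Global generalised actions exist over the regular values if and only if $r=0$. With respect to the generalised actions, the conclusions of theorems~\ref{thm:hess} and~\ref{thm:freq} hold on every chamber.
\end{theorem}

\begin{proof}
If $J_\sigma=0$ for some $\sigma\in\cT$, then $J_\sigma^2$ is at its minimum and the point is critical. Otherwise $x_\sigma$ and $y_\sigma$ are linearly independent for all $\sigma\in\cT$. The Gram--Schmidt process identifies such a pair with a point of $\St(m_\sigma)$ together with the invariants $(a_\sigma,b_\sigma,c_\sigma)$. So this open part of $M$ is a product $P\times\prod_{\sigma\in\cT}\St(m_\sigma)$. The part of $M'$ where $J_\sigma>0$ for all $\sigma\in\cT$ is $P\times SO(2)^{\cT}$, with the same $P$. Both $\EC$ and $\EM$ factor through $P$, where they differ only by squaring the positive coordinates $j_\sigma$, $\sigma\in\cT$.

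The two maps therefore have corresponding regular values. A regular fibre in $P$ is the quotient of $2^q$ Liouville tori by the subtorus $SO(2)^{\cT}$, so it consists of $2^q$ tori of dimension $\ell+d$.

Rotations preserve $\theta$ and $H$, so the actions and frequencies are those of $M'$. The chambers are obtained from \eqref{eq:chambers} by replacing the factor of each $\sigma\in\cT$ by its part $j_\sigma>0$. This part is an open quadrant or a half line, and so it is contractible. Only the double middle indices contribute loops, and the proof of theorem~\ref{thm:actions} applies unchanged. The universal cover of a chamber embeds in that of the corresponding chamber of $M'$, which gives the last claim.
\end{proof}

For the 13 and 31 ellipsoids the regular fibre is $S^1\times SO(3)$. Its fundamental group has torsion, so the $T^2$ bundle over $S^2$ found in \cite{DD} is non-trivial.

\begin{thebibliography}{99}

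\bibitem{audin} M.~Audin. Courbes alg\'ebriques et syst\`emes int\'egrables: g\'eod\'esiques des quadriques. {\em Expo. Math.} 12 (1994), 193--226.

\bibitem{BK} R.~F. Bikbaev and S.~B. Kuksin. On the parametrization of finite-gap solutions by frequency and wavenumber vectors and a theorem of I.~Krichever. {\em Lett. Math. Phys.} 28 (1993), 115--122.

\bibitem{carlson} B.~C. Carlson. Elliptic integrals. Chapter 19 of {\em NIST Handbook of Mathematical Functions}. Cambridge University Press, 2010.

\bibitem{DD} C.~M. Davison and H.~R. Dullin. Geodesic flow on three-dimensional ellipsoids with equal semi-axes. {\em Regul. Chaotic Dyn.} 12 (2007), 172--197. arXiv:math-ph/0611060.

\bibitem{BDD} C.~M. Davison, H.~R. Dullin and A.~V. Bolsinov. Geodesics on the ellipsoid and monodromy. {\em J. Geom. Phys.} 57 (2007), 2437--2454. arXiv:math-ph/0609073.

\bibitem{DR} V.~Dragovi\'c and M.~Radnovi\'c. Periodic ellipsoidal billiard trajectories and extremal polynomials. {\em Comm. Math. Phys.} 372 (2019), 183--211. arXiv:1804.02515.

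\bibitem{duistermaat} J.~J. Duistermaat. On global action-angle coordinates. {\em Comm. Pure Appl. Math.} 33 (1980), 687--706.

\bibitem{DH} H.~R. Dullin and H.~Han{\ss}mann. The degenerate C.~Neumann system I: symmetry reduction and convexity. arXiv:1205.1834.

\bibitem{GZ} S.~Gomes and S.~Zelditch. Self-focal points of ellipsoids of dimension $\ge3$. arXiv:2010.09153.

\bibitem{jacobi} C.~G.~J. Jacobi. {\em Vorlesungen \"uber Dynamik}. Reimer, Berlin, 1884.

\bibitem{jovanovic} B.~Jovanovi\'c. The Jacobi--Rosochatius problem on an ellipsoid: the Lax representations and billiards. {\em Arch. Ration. Mech. Anal.} 210 (2013), 101--131. arXiv:1303.6204.

\bibitem{knorrer80} H.~Kn\"orrer. Geodesics on the ellipsoid. {\em Invent. Math.} 59 (1980), 119--143.

\bibitem{knorrer85} H.~Kn\"orrer. Singular fibres of the momentum mapping for integrable Hamiltonian systems. {\em J. Reine Angew. Math.} 355 (1985), 67--107.

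\bibitem{krichever} I.~M. Krichever. Spectral theory of two-dimensional periodic operators and its applications. {\em Russian Math. Surveys} 44:2 (1989), 145--225.

\bibitem{LT} C.~R. Lee and S.~Tolman. Toric integrable geodesic flows in odd dimensions. arXiv:1012.0795.

\bibitem{moser} J.~Moser. Geometry of quadrics and spectral theory. In {\em The Chern Symposium 1979}, 147--188. Springer, 1980.

\bibitem{mumford} D.~Mumford. {\em Tata Lectures on Theta II}. Birkh\"auser, 1984.

\bibitem{neh} N.~N. Nekhoroshev. Action-angle variables and their generalizations. {\em Trans. Moscow Math. Soc.} 26 (1972), 180--198.

\bibitem{NDD} D.~M.~H. Nguyen, S.~R. Dawson and H.~R. Dullin. Integrable systems arising from separation of variables on $S^3$. arXiv:2302.13270.

\bibitem{zung} Nguyen Tien Zung. Singularities of integrable geodesic flows on multidimensional torus and sphere. {\em J. Geom. Phys.} 18 (1996), 147--162.

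\end{thebibliography}

\end{document}
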